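\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Exact fewnomial bounds for two families of systems\\ with $n+3$ monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ real polynomial equations in $n$ variables, where the first $n-1$ equations share $n+1$ monomials. If the last equation is a trinomial, Li, Rojas, and Wang (Discrete Comput.\ Geom., 2003) bounded the number of non-degenerate positive solutions by $n^2+n$. We prove that the exact maximum is $3n-1$ for every $n$. If the last equation may contain the $n+1$ shared monomials and two others, the exact maximum is $3n$. The upper bounds come from Euler's formula for a dessin d'enfant with real exponents. The matching systems are deformations of an identity given by a Chebyshev polynomial.
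\end{abstract}

\section{Introduction}

How many positive solutions can a square system of real polynomial equations have, if only the number of its monomials is prescribed? In one variable, Descartes' rule of signs gives the exact answer. For $n$ equations in $n$ variables with $n+k+1$ monomials in total, Khovanskii~\cite{Kh91} proved that the number of non-degenerate positive solutions is bounded in terms of $n$ and $k$, and Bihan and Sottile~\cite{BS07} lowered his bound considerably. Exact values are rare. Bihan~\cite{B07} showed that the maximum is $n+1$ when $k=1$. For $n=k=2$, El Hilany~\cite{EH18} constructed seven solutions, and Wang and Wang~\cite{WW26} recently proved that the maximum is eight. For $k=2$ and large $n$, there is a gap between the lower bound $\binom{n+2}{2}$ of~\cite{B26,WW26} and the quadratic upper bounds of~\cite{BS07,WW26}. The book~\cite{S11} surveys the subject.

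One can also ask for the maximum when the monomials are distributed among the equations in a given way. This paper treats systems
\begin{equation}\label{eq:system}
f_1(u)=\cdots=f_{n-1}(u)=g(u)=0,\qquad u\in\R_{>0}^n,
\end{equation}
in which $f_1,\ldots,f_{n-1}$ are linear combinations of the same monomials $u^{w_0},\ldots,u^{w_n}$. Coefficients and exponents are arbitrary real numbers. We write $\cT(n)$ for the maximal number of non-degenerate solutions of~\eqref{eq:system} when $g$ has at most three terms. We write $\cE(n)$ for the maximum when $g$ is a linear combination of $u^{w_0},\ldots,u^{w_n}$ and of two further monomials. The second family consists of the systems with $n+3$ monomials, two of which occur only in the last equation. It contains the first family, once the trinomial is multiplied by a suitable monomial. Systems of the first family describe, for instance, the steady states of three chemical reactions with collinear reaction vectors and power-law kinetics; the $f_j$ are then the conservation laws.

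Li, Rojas, and Wang~\cite{LRW03} studied~\eqref{eq:system} as the $n$-variate extension of a pair of plane trinomials, and obtained $\cT(n)\leq n^2+n$. For $n=2$ they improved this to $5$, a value attained by an example of Haas~\cite{H02}. After a monomial change of coordinates, the first $n-1$ equations define a line, and the monomials of $g$ restrict to multiples of functions such as
\begin{equation}\label{eq:phipsi}
\phi(x)=\prod_{i=1}^n|x-\tau_i|^{\alpha_i},\qquad
\psi(x)=\prod_{i=1}^n|x-\tau_i|^{\beta_i}.
\end{equation}
Wronskians give estimates for sums of these functions that are linear in $n$. The general bound of Koiran, Portier, and Tavenas~\cite{KPT15} specializes to $\cT(n)\leq 15n+3$, and the recursion of Voorhoeve and van der Poorten~\cite{VP75}, applied to three terms, yields $\cT(n)\leq 4n-2$. To our knowledge, $\cT(n)$ has not been determined for any $n\geq 3$, nor $\cE(n)$ for any $n\geq 2$. We compute both numbers in all dimensions.

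\begin{theorem}\label{th:systems}
For every $n\geq 1$, we have $\cT(n)=3n-1$ and $\cE(n)=3n$. Both values are attained by polynomials with integer coefficients and non-negative integer exponents.
\end{theorem}

Table~\ref{tab:bounds} compares the first value with the earlier estimates. For two equations with five monomials in the plane, the maximum is thus $5$ if both equations are trinomials~\cite{LRW03,H02}, it is $\cE(2)=6$ if one of them is required to be a trinomial, and it is $8$ in general~\cite{WW26}.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c|c|c}
 & \cite{LRW03} & \cite{KPT15} & from \cite{VP75} & Theorem~\ref{th:systems} (exact)\\
\hline
$n$ & $n^2+n$ & $15n+3$ & $4n-2$ & $3n-1$\\
\hline\hline
$3$ & $12$ & $48$ & $10$ & $8$\\
$4$ & $20$ & $63$ & $14$ & $11$\\
$5$ & $30$ & $78$ & $18$ & $14$\\
$10$ & $110$ & $153$ & $38$ & $29$
\end{tabular}
\caption{Upper bounds on $\cT(n)$.}
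\label{tab:bounds}
\end{table}

In \S\ref{sec:systems} we deduce Theorem~\ref{th:systems} from the following statement in one variable.

\begin{theorem}\label{th:line}
Let $n\geq1$ and $p,q\geq 0$. Let $\tau_1,\ldots,\tau_n$ be distinct real numbers, let $J$ be a connected component of $\R\setminus\{\tau_1,\ldots,\tau_n\}$, and let $\phi,\psi$ be as in~\eqref{eq:phipsi}, with real exponents. Let $P,Q\in\R[x]$ satisfy $\deg P\leq p$ and $\deg Q\leq q$.
\begin{itemize}
\item[\textbf{(i)}] The function $P\phi-Q$ vanishes identically on $J$, or has at most $p+q+n$ roots in $J$.
\item[\textbf{(ii)}] The function $P\phi+Q\psi-1$ vanishes identically on $J$, or has at most $p+q+3n-1$ roots in $J$.
\end{itemize}
For all $n,p,q$, each bound is attained, with simple roots, for a suitable choice of the other data.
\end{theorem}

For $n=2$, the upper bound in \textbf{(i)} is due to El Hilany and Tavenas~\cite[Theorem~1.2]{EHT24}. Theirs is also the technique of differentiating until two terms remain and then counting on a real dessin d'enfant. Real dessins had been used earlier in~\cite{O03,B07}. The proof in~\cite{EHT24} passes to rational exponents, simplifies the dessin by local moves, and concludes by induction. We work with real exponents directly. In \S\ref{sec:dessins} we draw a dessin of $P\phi/Q$ in the upper half-plane, bound the number of roots on the boundary of each face by the maximum principle, and add up these bounds with Euler's formula.

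The proof of Theorem~\ref{th:line} is completed in \S\ref{sec:line}. For sharpness, we start from a function of the form \textbf{(ii)} that vanishes identically, and show that its first-order deformations span a space of dimension at least $p+q+3n$.

The maximum for unrestricted systems with $n+3$ monomials and $n\geq3$ is not determined here. Our argument needs the first $n-1$ equations to define a line.

\section{Proof of Theorem~\ref{th:systems}}\label{sec:systems}

We begin with the upper bounds. Any finite set of non-degenerate solutions of~\eqref{eq:system} survives a small perturbation of the coefficients and exponents. We may therefore assume that $w_0,\ldots,w_n$ are affinely independent, that all maximal minors of the $(n-1)\times(n+1)$ coefficient matrix of $f_1,\ldots,f_{n-1}$ are non-zero, and that all coefficients of $g$ are non-zero.

The substitution $y_i=u^{w_i-w_0}$, $i=1,\ldots,n$, is a diffeomorphism of $\R_{>0}^n$ and takes monomials to monomials. After division by $u^{w_0}$, the first $n-1$ equations become independent affine equations in $y$. By the condition on the minors, no non-trivial combination of them involves at most two of $1,y_1,\ldots,y_n$. Hence they define a line with a parametrization
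\[
y_i=\lambda_i(x-\tau_i),\qquad i=1,\ldots,n,
\]
where all $\lambda_i$ are non-zero and the $\tau_i$ are distinct. If this line meets $\R_{>0}^n$, it does so for $x$ in exactly one component $J$ of $\R\setminus\{\tau_1,\ldots,\tau_n\}$. The non-degenerate solutions of~\eqref{eq:system} correspond to the simple roots of the restriction of $g$ to $J$. On $J$, every monomial is a positive multiple of a function of the form~\eqref{eq:phipsi}.

If $g$ is a trinomial, we divide it by the opposite of one of its terms and obtain $P\phi+Q\psi-1$ with $P$ and $Q$ constant. The zero function has no simple roots, so Theorem~\ref{th:line}\,\textbf{(ii)} with $p=q=0$ gives $\cT(n)\leq 3n-1$.

In the second family, we have $u^{-w_0}g=L+c_1y^a+c_2y^b$ on $J$, with $L$ affine in $x$. Division by $-c_2y^b$ gives $P\phi+Q\psi-1$ with $\deg P\leq 1$ and $Q$ constant. The case $p=1$, $q=0$ gives $\cE(n)\leq 3n$.

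Conversely, let $p\in\{0,1\}$ and $q=0$. Take data for which $P\phi+Q\psi-1$ has $p+3n-1$ simple roots in $J$, and let $\varepsilon_i$ be the sign of $x-\tau_i$ on $J$. The positive solutions of
\[
\varepsilon_iy_i-\varepsilon_1y_1+\tau_i-\tau_1=0,\qquad i=2,\ldots,n,
\]
are the points $y_i=|x-\tau_i|$ with $x\in J$. We complete these equations with
\[
g(y)=P(\tau_1+\varepsilon_1y_1)+Q\,y^{\beta-\alpha}-y^{-\alpha}=0.
\]
On $J$ we have $g=(P\phi+Q\psi-1)/\phi$, so the system has $p+3n-1$ non-degenerate positive solutions. It belongs to the first family if $p=0$, and to the second if $p=1$.

Finally, we replace all coefficients and exponents by nearby rational numbers and substitute $y_i=u_i^D$, where $D$ is a common denominator of the exponents. Multiplying all equations by the same suitable monomial and by a suitable integer produces ordinary integer polynomials. \qed

\section{Dessins with real exponents}\label{sec:dessins}

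We keep the notation of Theorem~\ref{th:line}. In this section, $P$ and $Q$ are non-zero and coprime, and the function $h:=P\phi/Q$ is not constant on $J$.

Let $H$ be the open upper half-plane, so that $\overline H=H\cup\RP^1$ is a closed disk. Each function $\log|x-\tau_i|$ continues analytically from $J$ to $H$. Thus $h$ extends to a non-constant meromorphic function on $H$. We call a point of $\overline H$ \emph{special} if it is one of $\tau_1,\ldots,\tau_n,\infty$, or a root of $PQ$. At all other points of $\overline H$, the function $h$ is continuous, finite and non-zero.

Near a point $a\in\RP^1$, use the coordinate $t=z-a$, or $t=-1/z$ if $a=\infty$. In a half-neighborhood of $a$ we have
\begin{equation}\label{eq:local}
h=C\,t^{\mu}\,k(t),
\end{equation}
where $C\in\C^*$, $\mu\in\R$, and $k$ is a convergent power series with real coefficients and $k(0)=1$. If $\mu\neq0$, then $h=Cw^\mu$ in the real local coordinate $w=t\,k(t)^{1/\mu}$. If $\mu=0$, which holds at every non-special point, then $h$ extends holomorphically across $\RP^1$ near $a$. Formula~\eqref{eq:local} also shows that $\arg h$ is constant on each arc of $\RP^1$ that contains no special point.

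\begin{definition}
The \emph{dessin} of $h$ is the set
\[
\Gamma:=\RP^1\cup\{z\in H \mid h(z)\in\R\cup\{\infty\}\}.
\]
Its \emph{faces} are the connected components of $H\setminus\Gamma$.
\end{definition}

The set $\Gamma$ is compact and contains all special points. By the local forms above, and the usual ones at points of $H$, near each of its points $v$ it consists of finitely many arcs issuing from $v$. Their number is the \emph{valency} $\val(v)\geq 2$. At a point of $H$, the valency is twice the local degree of $h$. Along $J$ the function $h$ is real and meromorphic, so the valency at a point of $J$ is the local degree plus one.

A \emph{node} is a point of valency at least $3$, and a \emph{vertex} is a node or a special point. There are finitely many vertices. No component of $\Gamma$ is a closed curve without vertices, since $h$ would be real, finite and strictly monotone along it. Hence $\Gamma$ is a finite plane graph, and $\arg h$ is constant on each of its open edges.

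The boundary of a face $U$ consists of finitely many closed walks in $\Gamma$, which we orient so that $U$ lies on their left. Each passage of such a walk through a special point is called a \emph{special corner} of $U$. We set
\[
e(U):=\#\{\text{special corners of }U\},\qquad
r(U):=\#\{x\in J\cap\partial U\mid h(x)=1\}.
\]

\begin{lemma}\label{lem:face}
Every face $U$ satisfies $e(U)\geq 2$ and $r(U)\leq e(U)-1$.
\end{lemma}

\begin{proof}
The set $h(U)$ is connected and misses $\R\cup\{\infty\}$, so it lies in the upper or in the lower half-plane. With the principal value of the argument, $\theta:=|\arg h|$ is therefore a non-constant harmonic function from $U$ to $]0,\pi[$. It extends continuously to the non-special points of $\partial U$.

Consider an edge of a boundary walk on which $h$ is real. By the Cauchy--Riemann equations, the derivative of $h$ along this edge equals the derivative of $\operatorname{Im}h$ in the normal direction pointing into $U$. Consequently, $h$ is strictly increasing along all such edges if $h(U)$ lies in the upper half-plane, and strictly decreasing along all of them otherwise.

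Every boundary walk has a special corner. Indeed, a walk contained in $\RP^1$ runs through the whole circle, and hence through $\infty$. Any other walk contains an edge on which $h$ is real. If it avoided the special points, then $\arg h$ would be constant along it. So $h$ would be real and strictly monotone along a closed walk, which is impossible.

The special corners thus cut the boundary walks into exactly $e(U)$ open walks, which we call \emph{sides}. On each side, $\theta$ is constant. These constants are not all equal. Otherwise the bounded harmonic function $\theta$ would have the same boundary value outside a finite subset of $\partial U$, and would be constant by Lindel\"of's maximum principle. This proves that $e(U)\geq2$, and that $\theta$ vanishes on at most $e(U)-1$ sides.

A point of $J\cap\partial U$ where $h=1$ is not special, because $P$ and $Q$ are coprime. It lies on a side where $\theta=0$. Since $h$ is strictly monotone along such a side, it takes the value $1$ there at most once.
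\end{proof}

Let $s_\R$ and $s_H$ be the numbers of special points in $\RP^1$ and in $H$, and put $s:=s_\R+2s_H$. Let $c$ be the number of non-special nodes in $J$.

\begin{lemma}\label{lem:euler}
We have $\sum_U\bigl(e(U)-2\bigr)\leq s-2-c$, where $U$ runs over all faces.
\end{lemma}

\begin{proof}
Let $N_0$, $N_1$ and $N_2$ be the numbers of vertices, edges and faces of $\Gamma$. On the sphere, the complement of $\Gamma$ has $N_2+1$ components, the extra one being the lower half-plane. By Euler's formula, $N_0-N_1+N_2$ is the number of components of $\Gamma$, which is at least $1$. As $2N_1=\sum_v\val(v)$, we get
\begin{equation}\label{eq:faces}
2N_2\geq 2+\sum_{v}\bigl(\val(v)-2\bigr),
\end{equation}
the sum being over all vertices. A special point $v$ carries $\val(v)-1$ special corners if it lies in $\RP^1$, and $\val(v)$ if it lies in $H$. Hence
\begin{equation}\label{eq:corners}
\sum_U e(U)=s+\sum_{v\text{ special}}\bigl(\val(v)-2\bigr).
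\end{equation}
We subtract~\eqref{eq:faces} from~\eqref{eq:corners}. The claim follows because each non-special vertex has valency at least $3$, and there are at least $c$ of them.
\end{proof}

\begin{proposition}\label{prp:count}
The equation $h=1$ has at most $\deg P+\deg Q+n$ solutions in $J$.
\end{proposition}

\begin{proof}
Let $m$ be the number of multiple roots of $PQ$ in $J$. A simple root of $PQ$ in $J$ has valency $2$, so $J$ contains exactly $c+m$ nodes. They cut $J$ into $c+m+1$ open intervals. No edge leaves one of these intervals towards $H$, so each interval lies on the boundary of a single face. Therefore $J$ is covered by the boundaries of a set $\cF$ of at most $c+m+1$ faces. By Lemma~\ref{lem:face}, all terms $e(U)-2$ are non-negative. The two lemmas then bound the number of solutions by
\[
\sum_{U\in\cF}r(U)\ \leq\ \#\cF+\sum_{U}\bigl(e(U)-2\bigr)\ \leq\ (c+m+1)+(s-2-c)\ =\ s+m-1.
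\]
The polynomial $PQ$ has at most $\deg P+\deg Q-m$ distinct complex roots, and its non-real roots come in conjugate pairs. Thus $s\leq n+1+\deg P+\deg Q-m$, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:line}}\label{sec:line}

\subsection{Upper bounds}

Assume that $P\phi-Q$ does not vanish identically on $J$. The bound \textbf{(i)} is clear if $P$ or $Q$ is zero. Otherwise, write $P=DP_1$ and $Q=DQ_1$ with $P_1,Q_1$ coprime, and put $h=P_1\phi/Q_1$. If $h$ is constant, then $P\phi-Q$ is a non-zero multiple of $Q$ and has at most $q$ roots. If not, each root of $P\phi-Q$ in $J$ is a root of $D$ or a solution of $h=1$. By Proposition~\ref{prp:count}, their number is at most
\[
\deg D+\deg P_1+\deg Q_1+n\leq p+q+n.
\]

For \textbf{(ii)}, let $F:=P\phi+Q\psi-1$. We may assume that $F$ is not constant. With $M:=\prod_i(x-\tau_i)$, we have
\[
\frac{MF'}{\psi}=\widetilde P\,\frac{\phi}{\psi}+\widetilde Q,\qquad
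\widetilde P=MP'+P\sum_{i=1}^n\frac{\alpha_iM}{x-\tau_i},\qquad
\widetilde Q=MQ'+Q\sum_{i=1}^n\frac{\beta_iM}{x-\tau_i}.
\]
Here $\deg\widetilde P\leq p+n-1$ and $\deg\widetilde Q\leq q+n-1$, and $\phi/\psi$ is again of the form~\eqref{eq:phipsi}. By \textbf{(i)}, the derivative $F'$ has at most $p+q+3n-2$ roots in $J$. Rolle's Theorem gives \textbf{(ii)}.

\subsection{Sharpness}

We use a first-order perturbation argument that is standard in bifurcation theory, and include its proof.

\begin{lemma}\label{lem:deform}
Let $I$ be an open interval, and let $F_\lambda(x)$ be real analytic in $(\lambda,x)$, for $x\in I$ and $\lambda$ near a point $\lambda_0$ of a Euclidean space. Assume that $F_{\lambda_0}$ vanishes identically, and that the partial derivatives of $F_\lambda$ with respect to the parameters at $\lambda_0$ span a space of dimension at least $N+1$. Then $F_\lambda$ has at least $N$ simple roots in $I$ for some $\lambda$ arbitrarily close to $\lambda_0$.
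\end{lemma}

\begin{proof}
Choose $N+1$ linearly independent functions in the span. They are analytic, so their Wronskian is non-zero at some $x_0\in I$. Hence the span contains functions
\[
g_j(x)=(x-x_0)^j+O\bigl((x-x_0)^{N+1}\bigr),\qquad j=0,\ldots,N.
\]
Write $(t-1)\cdots(t-N)=\sum_j c_jt^j$ and set $G_\delta:=\sum_j c_j\delta^{-j}g_j$. As $\delta\to0$, the function $G_\delta(x_0+\delta t)$ converges to $(t-1)\cdots(t-N)$ in the $C^1$ sense on $[0,N+1]$. We fix $\delta>0$ so small that $G_\delta$ has $N$ simple roots in $I$.

The function $G_\delta$ is the derivative of $F_\lambda$ at $\lambda_0$ in some direction $\nu$. So $F_{\lambda_0+\varepsilon\nu}/\varepsilon$ converges to $G_\delta$ in the $C^1$ sense on compact subsets of $I$, and the $N$ simple roots persist for small $\varepsilon\neq0$.
\end{proof}

Suppose first that $n=1$, and take $\tau_1=0$, $J=\ ]0,\infty[$, $\phi=x^{1/3}$ and $\psi=x^{2/3}$. The functions $P\phi-Q$ form a vector space of dimension $p+q+2$, and the functions $P\phi+Q\psi-C$ with $C\in\R$ form one of dimension $p+q+3$. Lemma~\ref{lem:deform} provides $p+q+1$ and $p+q+2$ simple roots, respectively. In the second case we perturb $C$ to make it non-zero, and divide by it.

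From now on $n\geq2$, and we put $d:=n-1$. Let $T$ be the Chebyshev polynomial of degree $d$, defined by $T(\cos t)=\cos(dt)$. The complex roots of $T^2-1$ are the $n$ real numbers
\[
\sigma_i:=\cos\frac{(i-1)\pi}{d},\qquad i=1,\ldots,n,
\]
and $T(\sigma_i)=(-1)^{i-1}$. We fix an open interval $I$ whose closure lies in $]\sigma_2,\sigma_1[$.

We will use the following observation twice. If $R_1,\ldots,R_n$ are polynomials and $\sum_iR_i\log|x-\sigma_i|$ agrees with a rational function on $I$, then all $R_i$ vanish. Indeed, analytic continuation along a loop that surrounds only $\sigma_i$ changes this sum by $2\pi\sqrt{-1}\,R_i$.

\subsubsection*{Sharpness of (i)}

Consider the family
\[
\Bigl(1+\sum_{j=0}^p\frac{\xi_j}{(x-\sigma_1)^j}\Bigr)\prod_{i=1}^n|x-\sigma_i|^{\alpha_i}
-\Bigl(1+\sum_{j=1}^q\frac{\eta_j}{(x-\sigma_2)^j}\Bigr).
\]
It vanishes identically when all $\xi_j$, $\eta_j$ and $\alpha_i$ are zero. Up to sign, its partial derivatives at this point are
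\[
(x-\sigma_1)^{-j}\ \ (0\leq j\leq p),\qquad
(x-\sigma_2)^{-j}\ \ (1\leq j\leq q),\qquad
\log|x-\sigma_i|\ \ (1\leq i\leq n).
\]
These $p+q+n+1$ functions are linearly independent. By Lemma~\ref{lem:deform}, some member of the family has $p+q+n$ simple roots in $I$. We multiply it by $(x-\sigma_2)^q$ and absorb the factor $(x-\sigma_2)^q(x-\sigma_1)^{-p}$ of the first term, up to sign, into the product. The result has the form $P\phi-Q$ with $\deg P\leq p$ and $\deg Q\leq q$.

\subsubsection*{Sharpness of (ii)}

Put $X:=(1+T)/2$ and $Y:=(1-T)/2$, so that $X+Y-1=0$. Both polynomials are positive on $I$, where they can be written as
\[
X=\kappa\prod_{i=1}^n|x-\sigma_i|^{a_i},\qquad
Y=\kappa'\prod_{i=1}^n|x-\sigma_i|^{b_i},\qquad \kappa,\kappa'>0.
\]
Here $a_i>0=b_i$ for even $i$, and $b_i>0=a_i$ for odd $i$. We deform this identity to the family
\[
F:=\kappa\Bigl(1+\sum_{j=0}^p\frac{\xi_j}{(x-\tau_1)^j}\Bigr)\prod_{i=1}^n|x-\tau_i|^{\alpha_i}
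+\kappa'\Bigl(1+\sum_{j=0}^q\frac{\eta_j}{(x-\tau_2)^j}\Bigr)\prod_{i=1}^n|x-\tau_i|^{\beta_i}-1,
\]
with parameters $(\xi,\eta,\alpha,\beta,\tau)$ near $(0,0,a,b,\sigma)$. The $\tau_i$ remain distinct, and $I$ remains inside the component $J=\ ]\tau_2,\tau_1[$. Absorbing $(x-\tau_1)^{-p}$ and $(x-\tau_2)^{-q}$ into the products shows that $F$ has the form required in \textbf{(ii)}.

Up to non-zero constant factors, the partial derivatives of $F$ at $(0,0,a,b,\sigma)$ are:
\begin{itemize}
\item[\textbf{(a)}] $X\log|x-\sigma_i|$ and $Y\log|x-\sigma_i|$ for $1\leq i\leq n$;
\item[\textbf{(b)}] $X/(x-\sigma_1)^j$ for $1\leq j\leq p$, and $Y/(x-\sigma_2)^j$ for $1\leq j\leq q$;
\item[\textbf{(c)}] $X$, $Y$, the quotients $X/(x-\sigma_i)$ for even $i$, and the quotients $Y/(x-\sigma_i)$ for odd $i$.
\end{itemize}
Since $d\geq1$, the polynomials $X$ and $Y$ are linearly independent. By the observation above, the $2n$ functions in \textbf{(a)} are linearly independent modulo rational functions. Since $X(\sigma_1)=Y(\sigma_2)=1$, the functions in \textbf{(b)} have poles of exact order $j$ at $\sigma_1$ or at $\sigma_2$. These $p+q$ rational functions are therefore linearly independent modulo polynomials.

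The functions in \textbf{(c)} are polynomials, and we claim that they span a space of dimension $n$. Set
\[
A:=X\Big/\prod_{i\text{ even}}(x-\sigma_i),\qquad
B:=Y\Big/\prod_{i\text{ odd}}(x-\sigma_i).
\]
The polynomials $A$ and $B$ are coprime because $X+Y=1$, and $\deg A+\deg B=2d-n=d-1$. By Lagrange interpolation, $X$ and its quotients in \textbf{(c)} span all multiples of $A$ of degree at most $d$. Likewise, $Y$ and its quotients span all multiples of $B$ of degree at most $d$. The intersection of these two spaces consists of the multiples of $AB$ of degree at most $d$, and has dimension $2$. Their sum thus has dimension
\[
(d+1-\deg A)+(d+1-\deg B)-2=d+1=n.
\]

Altogether, the partial derivatives span a space of dimension $2n+(p+q)+n$. By Lemma~\ref{lem:deform}, some member of the family has $p+q+3n-1$ simple roots in $I\subset J$. This completes the proof of Theorem~\ref{th:line}. \qed

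\end{document}
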